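\documentclass[a4paper,nofootinbib,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cCc}{\mathcal{C}_{\mathrm{cvx}}}

\begin{document}
\title{The exact amount of non-normality needed to produce a weak value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A weak value can be written as the expectation value of either of two operators, one attached to the pre-selection and one to the post-selection, and it can be anomalous only if both are non-normal. We determine exactly how much non-normality is needed, for every observable in finite dimension and every complex weak value. The relevant quantity is the product of the two Henrici departures from normality and of the overlap of the states. For pure states, its minimum is the product of the distances from the weak value to the two nearest eigenvalues, so the accessible weak values fill a union of Cassini ovals. For mixed states, the optimal bound in terms of the eigenvalues is the convex envelope of the same function. We also obtain optimal bounds on the real and imaginary parts at every fixed normalized overlap. In particular, the real part never leaves the spectral range by more than $\varphi^{-5/2}$ times the geometric mean of the two departures, where $\varphi$ is the golden ratio, and this constant is attained.
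\end{abstract}

\maketitle

\section{Introduction}
When a quantum system is coupled weakly to a meter and then post-selected, the response of the meter is governed by the weak value of the measured observable \cite{aav}. For an observable $\hat O$, an initial state $\ket{\psi_i}$ and a final state $\ket{\psi_f}$, it reads $O_w=\bra{\psi_f}\hat O\ket{\psi_i}/\langle\psi_f|\psi_i\rangle$. This complex number is called anomalous when it does not belong to the real interval spanned by the eigenvalues. Anomalous weak values magnify small signals \cite{hosten,dixon,mcgowan} and, under suitable operational conditions, certify contextuality \cite{pusey,kunjwal}.

Non-normal matrices, which do not commute with their adjoint, also produce responses larger than their eigenvalues suggest \cite{trefethen}. Ballesteros Ferraz, Muolo, Caudano and Carletti connected the two phenomena \cite{source}. With $\hat\Pi_a=\ket{\psi_a}\bra{\psi_a}$ and $p=|\langle\psi_f|\psi_i\rangle|^2$, they wrote $O_w$ as an expectation value of $\hat A=\hat O\hat\Pi_i/p$ or of $\hat A'=\hat\Pi_f\hat O/p$. They showed that the Henrici departures from normality \cite{henrici} of these operators are $d_f(\hat A)=\Delta_i\hat O/p$ and $d_f(\hat A')=\Delta_f\hat O/p$, where $\Delta_a\hat O$ is the uncertainty in $\ket{\psi_a}$. Their main result is that $O_w$ is an eigenvalue unless both departures are nonzero. In two- and three-level examples, they also observed that amplification tends to grow with the departures. A general quantitative relation was left open, and mixed states were not considered.

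Parts of this question have been addressed in other terms. From the Aharonov--Vaidman identity \cite{av}, Pati and Wu \cite{patiwu} obtained the pure-state bound $|O_w-\langle\hat O\rangle_i|\le\Delta_i\hat O/\sqrt p$. It involves only one of the two uncertainties and ignores the spacing of the eigenvalues. Optimal post-selections for a given pure state were studied in Ref.~\cite{hosoya}. For mixed states, Wagner and Galv\~ao \cite{wagner} proved that an anomaly requires coherence of both states in the eigenbasis of $\hat O$, without quantifying this requirement. The imaginary part has been related to the Fisher information and to the asymmetry of the initial state \cite{hofmann,budiyono1,budiyono2}. More recent bounds concern complementary post-selections of a qubit \cite{xie} and the negativity of the associated quasiprobabilities \cite{chakrabarty}. To our knowledge, the least non-normality compatible with a prescribed weak value has not been determined.

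Here we solve this problem. Let $\lambda_j$ denote the distinct eigenvalues of $\hat O$, and define
\begin{equation}
\cD=p\,d_f(\hat A)\,d_f(\hat A'),\qquad
\cC(z)=\min_{j\neq k}|z-\lambda_j|\,|z-\lambda_k| .
\label{eq:DC}
\end{equation}
We call $\cD$ the joint departure from normality. Our main result is that
\begin{equation}
\cD\ge\cC(O_w)\quad\text{for pure states},\qquad
\cD\ge\cCc(O_w)\quad\text{for arbitrary states},
\label{eq:main}
\end{equation}
where $\cCc$ is the convex envelope of $\cC$. Both inequalities are optimal for every set of eigenvalues and every complex weak value. The necessary conditions of Refs.~\cite{source} and \cite{wagner} are recovered from the first and the second inequality, respectively, at $\cD=0$.

Section~\ref{sec:setting} extends the operators $\hat A$ and $\hat A'$ to mixed states. Sections~\ref{sec:pure} and \ref{sec:mixed} establish the two parts of Eq.~\eqref{eq:main}. In section~\ref{sec:overlap}, we prescribe the overlap of the states as well, and we conclude in section~\ref{sec:conclusions}. The longer derivations are given in the appendices.

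\section{Weak values and non-normal operators for arbitrary states}\label{sec:setting}
In this section, we compute the departures from normality for mixed states. We then collect in a single positive matrix the information needed in the rest of the paper.

Let us consider a Hermitian operator $\hat O=\sum_{j=1}^n\lambda_j\hat P_j$ on a finite-dimensional space, with $n\ge2$ distinct eigenvalues $\lambda_1<\dots<\lambda_n$ and spectral projectors $\hat P_j$ of any rank. The pre- and post-selection are described by density operators $\hat\rho_i$ and $\hat\rho_f$, with overlap $p=\Tr[\hat\rho_f\hat\rho_i]>0$. The weak value is \cite{wiseman,wumolmer}
\begin{equation}
O_w=\frac{\Tr[\hat\rho_f\hat O\hat\rho_i]}{p}=\Tr[\hat\rho_f\hat A]=\Tr[\hat A'\hat\rho_i],
\qquad \hat A=\frac{\hat O\hat\rho_i}{p},\qquad \hat A'=\frac{\hat\rho_f\hat O}{p}.
\end{equation}
For pure states, these are the operators of Ref.~\cite{source}. The Henrici departure of a matrix $M$ with eigenvalues $\mu_l$ is $d_f(M)=(\|M\|_F^2-\sum_l|\mu_l|^2)^{1/2}$, where $\|\cdot\|_F$ is the Frobenius norm. Appendix~\ref{app:henrici} shows that
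\begin{equation}
d_f(\hat A)=\frac{\|[\hat O,\hat\rho_i]\|_F}{\sqrt2\,p},\qquad
d_f(\hat A')=\frac{\|[\hat O,\hat\rho_f]\|_F}{\sqrt2\,p},\qquad
\cD=\frac{\|[\hat O,\hat\rho_i]\|_F\,\|[\hat O,\hat\rho_f]\|_F}{2p}.
\label{eq:comm}
\end{equation}
The norm of such a commutator is a known, measurable indicator of coherence \cite{girolami}. For pure states, $\cD=\Delta_i\hat O\,\Delta_f\hat O/p$. Like $O_w$, the quantity $\cD$ does not change when $\hat\rho_i$ or $\hat\rho_f$ is multiplied by a positive number. Hence $\hat\rho_f$ may equally be an element of a generalized measurement.

We now introduce the $n\times n$ matrix
\begin{equation}
m_{jk}=\frac1p\Tr[\hat\rho_f\hat P_j\hat\rho_i\hat P_k],
\end{equation}
which is a normalized decoherence functional \cite{gellmann}. For any complex numbers $v_j$, setting $\hat V=\sum_jv_j\hat P_j$ gives
\begin{equation}
\sum_{j,k}m_{jk}v_j\bar v_k=\frac1p\Tr[\hat\rho_f\hat V\hat\rho_i\hat V^\dagger]\ge0 .
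\label{eq:pos}
\end{equation}
Directly from the definition, we also have
\begin{equation}
\sum_{j,k}m_{jk}=1,\qquad \sum_{j,k}m_{jk}\lambda_j=O_w,\qquad \sum_{j,k}m_{jk}\lambda_k=\overline{O_w}.
\label{eq:sums}
\end{equation}
Finally, the Cauchy--Schwarz inequality yields (see Appendix~\ref{app:henrici})
\begin{equation}
\frac12\sum_{j,k}|m_{jk}|(\lambda_j-\lambda_k)^2\le\cD,\qquad
\sum_{j,k}|m_{jk}|\le\frac1{s^2},
\label{eq:budget}
\end{equation}
where
\begin{equation}
s=\sqrt{p/N}\in(0,1],\qquad N=\|\hat\rho_i\|_F\,\|\hat\rho_f\|_F\le1 .
\label{eq:s}
\end{equation}
We refer to $s$ as the normalized overlap. For pure states, $N=1$ and $s=|\langle\psi_f|\psi_i\rangle|$.

\section{Exact relation between non-normality and weak values of pure states}\label{sec:pure}
Our goal here is to prove the following statement. \emph{For every observable and every $z\in\mathbb C$,}
\begin{equation}
\min\{\cD:\ \text{pure states with }O_w=z\}=\cC(z).
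\label{eq:pure}
\end{equation}
We first derive the lower bound and then construct states that reach it.

For pure states, $m_{jk}=\pi_j\bar\pi_k$, where $\pi_j=\bra{\psi_f}\hat P_j\ket{\psi_i}/\langle\psi_f|\psi_i\rangle$ and $\sum_j\pi_j=1$. Let us write $\pi_j=Sw_je^{i\xi_j}$ with $S=\sum_j|\pi_j|$, so that the $w_j$ form a probability distribution. Denote by $\mu$ and $V$ the mean and the variance of the eigenvalues in this distribution. The first inequality of Eq.~\eqref{eq:budget} then reads $\cD\ge S^2V$. Moreover,
\begin{equation}
O_w-\mu=\sum_jw_j\,(Se^{i\xi_j}-1)(\lambda_j-\mu),\qquad
\sum_jw_j\,|Se^{i\xi_j}-1|^2=S^2-1 .
\end{equation}
By the Cauchy--Schwarz inequality, $|O_w-\mu|^2\le(S^2-1)V$. This is the estimate of Refs.~\cite{av,patiwu}, applied to the auxiliary distribution $w_j$. With $r_j=|O_w-\lambda_j|$, we obtain
\begin{equation}
\cD\ge V+|O_w-\mu|^2=\sum_jw_jr_j^2 .
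\label{eq:second}
\end{equation}

Let $r=r_a$ be the smallest of the $r_j$, and let $r'=\min_{j\ne a}r_j$, so that $\cC(O_w)=rr'$. The weight cannot concentrate on $\lambda_a$, because $\sum_j\pi_j(\lambda_j-O_w)=0$ implies $w_ar\le\sum_{j\ne a}w_jr_j$. For $j\neq a$, the inequality $(r_j-r')(r_j+r)\ge0$ can be written as $r_j^2-rr'\ge(r'-r)r_j$. Consequently,
\begin{equation}
\sum_jw_j(r_j^2-rr')\ge(r'-r)\Big(\sum_{j\ne a}w_jr_j-w_ar\Big)\ge0 .
\end{equation}
Together with Eq.~\eqref{eq:second}, this proves $\cD\ge\cC(O_w)$.

Conversely, fix $z$ and two indices $j\ne k$, with unit eigenvectors $\ket j$ and $\ket k$. Set $\pi_j=(z-\lambda_k)/(\lambda_j-\lambda_k)$, $\pi_k=1-\pi_j$, $S=|\pi_j|+|\pi_k|$ and $\xi_l=\arg\pi_l$. Choose
\begin{equation}
\ket{\psi_i}=\sum_{l=j,k}\sqrt{\frac{|\pi_l|}{S}}\,\ket l,\qquad
\ket{\psi_f}=\sum_{l=j,k}e^{-i\xi_l}\sqrt{\frac{|\pi_l|}{S}}\,\ket l .
\label{eq:optimal}
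\end{equation}
These states satisfy $\langle\psi_f|\psi_i\rangle=1/S$ and $\Delta_i\hat O=\Delta_f\hat O=|\lambda_j-\lambda_k|\sqrt{|\pi_j\pi_k|}/S$. Therefore
\begin{equation}
O_w=z,\qquad \cD=|z-\lambda_j|\,|z-\lambda_k|,\qquad
s=\frac{|\lambda_j-\lambda_k|}{|z-\lambda_j|+|z-\lambda_k|}.
\label{eq:optimalvalues}
\end{equation}
Taking the two eigenvalues nearest to $z$ completes the proof of Eq.~\eqref{eq:pure}.

In geometric terms, the weak values accessible with $\cD\le\cD_0$ are exactly the points of the Cassini ovals $|z-\lambda_j||z-\lambda_k|\le\cD_0$. At $\cD_0=0$ the ovals shrink to the eigenvalues, which is the result of Ref.~\cite{source}. If $g_0$ is the smallest gap between eigenvalues, then $r'\ge g_0/2$, so $O_w$ always lies within $2\cD/g_0$ of an eigenvalue. Cassini ovals also appear in Brauer's theorem \cite{brauer}, where they localize eigenvalues around diagonal entries. The special case $\ket{\psi_f}=\ket{\psi_i}$ of our lower bound follows from the Kato--Temple inequality \cite{kato}, $(\langle\hat O\rangle-\lambda_j)(\lambda_{j+1}-\langle\hat O\rangle)\le(\Delta\hat O)^2$.

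For a two-level system, every pair of pure states is optimal. Indeed, $\Delta_a\hat O=(\lambda_2-\lambda_1)|\langle1|\psi_a\rangle\langle2|\psi_a\rangle|$, whence $\cD=(\lambda_2-\lambda_1)^2|\pi_1\pi_2|=\cC(O_w)$. For eigenvalues $\pm1$, this gives the identity
\begin{equation}
|O_w^2-1|=\Delta_f\hat O\;d_f(\hat A).
\label{eq:qubit}
\end{equation}
It accounts for the nearly linear relations between $|O_w|^2$ and $d_f(\hat A)$ reported in Ref.~\cite{source} for the states $(\cos\theta_a,\sin\theta_a)^\top$. For $\hat\sigma_y$, the weak value is imaginary and $\Delta_f\hat\sigma_y=1$, so we recover their formula $|O_w|^2=d_f(\hat A)-1$. For $\hat\sigma_x$, we find $O_w^2=1+|\cos2\theta_f|\,d_f(\hat A)$ whenever $|O_w|>1$.

\section{Extension of the relation to mixed states}\label{sec:mixed}
We now remove the assumption of purity. Two examples show that the pure-state bounds cannot simply be carried over.

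First, take $\hat O=\hat\sigma_z$, $\hat\rho_i=(\hat I+\epsilon\hat\sigma_x)/2$ and $\hat\rho_f=(\hat I+\epsilon\hat\sigma_y)/2$, with $0<\epsilon<1$. Then $O_w=i\epsilon^2$ and $\cD=2\epsilon^2$, which is smaller than $\cC(O_w)=1+\epsilon^4$. Second, let $\eta$ denote, here and below, the distance from $\re O_w$ to $[\lambda_1,\lambda_n]$. The bound of Ref.~\cite{patiwu} gives $\eta^2\le p\,d_f(\hat A)^2$ for pure states. Start from pure states with $\eta>0$ that are both orthogonal to an eigenvector $\ket e$ of $\hat O$, and replace $\hat\Pi_i$ by $\epsilon\hat\Pi_i+(1-\epsilon)\ket e\bra e$. This leaves $O_w$, $d_f(\hat A)$ and $\cD$ unchanged, while $p$ is multiplied by $\epsilon$. Thus no constant multiple of $p\,d_f(\hat A)^2$ bounds $\eta^2$ for mixed states.

The correct statement involves the largest convex function below $\cC$, namely
\begin{equation}
\cCc(z)=\inf\Big\{\sum_{l=1}^3t_l\,\cC(z_l):\ t_l\ge0,\ \sum_lt_l=1,\ \sum_lt_lz_l=z\Big\}.
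\label{eq:envelope}
\end{equation}
Three points suffice by Carath\'eodory's theorem \cite{rockafellar}. \emph{For every observable and all states with $p>0$,}
\begin{equation}
\cD\ge\cCc(O_w).
\label{eq:mixed}
\end{equation}
\emph{Moreover, if the system includes a three-level spectator on which the observable acts trivially, the infimum of $\cD$ over the states with $O_w=z$ equals $\cCc(z)$ for every $z\in\mathbb C$.} Hence there is no better lower bound that depends only on $O_w$ and on the set of eigenvalues.

Let us stress that Eq.~\eqref{eq:mixed} does not follow from Eq.~\eqref{eq:pure} by decomposing the states into pure ones. The commutator norms in Eq.~\eqref{eq:comm} are convex, so mixing can lower them, which is the wrong direction for such an argument. The proof, given in Appendix~\ref{app:mixed}, works directly with $m_{jk}$. It first treats pairs of neighboring eigenvalues and then reaches all other pairs through a triangle inequality.

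Every convex function below $\cC$ lies below $\cCc$, and so provides an explicit bound for all states. The squared distance to the spectral interval is such a function, which gives
\begin{equation}
\operatorname{dist}\big(O_w,[\lambda_1,\lambda_n]\big)^2\le\cD,\qquad
|O_w|\le\max_j|\lambda_j|+\sqrt{\cD}.
\label{eq:dist}
\end{equation}
Next, put $x=\max(\re z-\lambda_n,0)$. The function $x(x+\lambda_n-\lambda_{n-1})$ is convex in $z$ and lies below $\cC$, and the same holds at the other end of the spectrum. Therefore
\begin{equation}
\eta\,(\eta+g)\le\cD,
\label{eq:gap}
\end{equation}
where $g=\lambda_n-\lambda_{n-1}$ or $g=\lambda_2-\lambda_1$, according to which end is exceeded. For $\cD\ll g^2$, the real anomaly is thus at most $\cD/g$, much less than the $\sqrt{\cD}$ allowed by Eq.~\eqref{eq:dist}.

For the imaginary part, we use the identity
\begin{equation}
|z^2-a^2|^2=(|z|^2-a^2)^2+4a^2(\im z)^2\qquad(a\in\mathbb R)
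\label{eq:cassini}
\end{equation}
to minimize each product $|z-\lambda_j||z-\lambda_k|$ over $\re z$. The minimum is convex in $\im z$ and nondecreasing in $|\lambda_j-\lambda_k|$. Evaluating it at the smallest gap $g_0$, we find
\begin{equation}
\cD\ge
\begin{cases}
g_0\,|\im O_w| & \text{if } |\im O_w|\le g_0/2,\\[2pt]
(\im O_w)^2+g_0^2/4 & \text{otherwise.}
\end{cases}
\label{eq:gapim}
\end{equation}
The states \eqref{eq:optimal} give equality in Eq.~\eqref{eq:gap} for every $\eta$, and in Eq.~\eqref{eq:gapim} for every $\im O_w$, without a spectator.

For eigenvalues $\pm1$, with any multiplicities, the envelope has the closed form
\begin{equation}
\cCc(z)=\begin{cases}|z^2-1| & \text{if } |z|\ge1,\\ 2\,|\im z| & \text{if } |z|\le1.\end{cases}
\end{equation}
To see this, note that the right-hand side equals $[\max(|z|^2-1,0)^2+4(\im z)^2]^{1/2}$, which is convex. By Eq.~\eqref{eq:cassini}, it lies below $\cC$ and coincides with $\cC$ for $|z|\ge1$. Each point of the unit disk lies on a horizontal chord at whose ends $\cC=2|\im z|$, so no convex function below $\cC$ can be larger. For these observables, mixing can reduce the required non-normality only outside the amplification range.

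\section{Optimal amplification at fixed overlap}\label{sec:overlap}
So far the overlap was free, although in an experiment it sets the rate of successful post-selection. In this section, we fix the normalized overlap $s$ of Eq.~\eqref{eq:s}. \emph{For every observable and all states with $p>0$,}
\begin{equation}
\eta^2\le\frac{1-s}{1+s}\,\cD,\qquad (\im O_w)^2\le(1-s^2)\,\cD .
\label{eq:overlap}
\end{equation}
The two inequalities are proved in Appendices~\ref{app:real} and \ref{app:imag}. Each is attained for every observable and every $0<s<1$. For the first, we use the states \eqref{eq:optimal} with the two largest eigenvalues and $z=\lambda_n+\eta$. Equation~\eqref{eq:optimalvalues} gives $s=g/(g+2\eta)$ and $\cD=\eta(\eta+g)$. For the second, we take $z=(\lambda_n+\lambda_{n-1})/2+iy$, which gives $\cD=y^2+g^2/4$ and $1-s^2=y^2/\cD$.

We can now bound the anomaly by the Henrici departures alone, since $\cD=s^2N\,d_f(\hat A)\,d_f(\hat A')$. The logarithmic derivative of $s^2(1-s)/(1+s)$ vanishes on $(0,1)$ only when $s^2+s=1$, that is, at $s=1/\varphi$ with $\varphi=(1+\sqrt5)/2$. The maximum of this function is thus $\varphi^{-5}$, while the maximum of $s^2(1-s^2)$ is $1/4$. We conclude that
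\begin{equation}
\eta\le\varphi^{-5/2}\sqrt{N\,d_f(\hat A)\,d_f(\hat A')},\qquad
|\im O_w|\le\tfrac12\sqrt{N\,d_f(\hat A)\,d_f(\hat A')},
\label{eq:golden}
\end{equation}
where $\varphi^{-5/2}\approx0.30$ and $N\le1$. Both constants are attained by pure states. For a Pauli matrix, the first optimum is reached at $O_w=\varphi$ and $p=\varphi^{-2}$.

For pure states with very unequal uncertainties, the one-sided bound of Ref.~\cite{patiwu} may be smaller than a bound based on their product. The following refinement covers that case too. Let $\eta>0$ and $\tau=\sqrt{p(1-p)}$. Then
\begin{equation}
\big(\tau\,d_f(\hat A)-\eta\big)\big(\tau\,d_f(\hat A')-\eta\big)\ge p\,\eta^2,
\label{eq:asym}
\end{equation}
and both factors are positive. Positivity of the first factor alone already implies $\eta\le\Delta_i\hat O/\sqrt p$.

To prove Eq.~\eqref{eq:asym}, we may assume $\re O_w=\lambda_n+\eta$, replacing $\hat O$ by $-\hat O$ if needed. Set $\hat B=\lambda_n\hat I-\hat O\ge0$. The vector $(\hat B-\langle\hat B\rangle_a)\ket{\psi_a}$ has norm $\Delta_a\hat O$ and is orthogonal to $\ket{\psi_a}$ \cite{av}. Hence, for $a=i,f$,
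\begin{equation}
\langle\hat B\rangle_a+\eta\le|B_w-\langle\hat B\rangle_a|\le\sqrt{(1-p)/p}\;\Delta_a\hat O .
\end{equation}
The two factors in Eq.~\eqref{eq:asym} are therefore at least $\langle\hat B\rangle_i$ and $\langle\hat B\rangle_f$. The claim follows from $\langle\hat B\rangle_i\langle\hat B\rangle_f\ge p|B_w|^2\ge p\eta^2$. Every step is an equality for $\hat B=\operatorname{diag}(0,g)$, $\ket{\psi_i}=(\cos\theta_i,\sin\theta_i)^\top$ and $\ket{\psi_f}=(\cos\theta_f,-\sin\theta_f)^\top$, with positive angles such that $\theta_i+\theta_f=\arccos\sqrt p$. Since $\Delta_a\hat O=(g/2)\sin2\theta_a$, varying $g$ and $\theta_i$ realizes every pair of positive departures at any $0<p<1$.

\section{Discussion and conclusions}\label{sec:conclusions}
We have turned the necessity of non-normality for anomalous weak values into an exact relation. With pure states, the least joint departure that produces a given weak value is the product of its distances to the two nearest eigenvalues. With mixed states, the optimal bound is the convex envelope of this product. By Eq.~\eqref{eq:comm}, a measured weak value therefore certifies a definite amount of coherence in the pre- and post-selection, relative to their overlap, with no assumption on their purity.

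The optimal states also indicate how to design an experiment when this coherence is limited. A real anomaly is obtained most economically from the two eigenvalues at the relevant end of the spectrum. An imaginary part is obtained most economically from the two closest eigenvalues, wherever they lie. In both cases, neither additional levels nor mixing can do better.

Let us finally state the limits of these results. They describe which weak values can be reached, and a large $\cD$ does not force a particular pair of states to give an anomaly. For instance, identical pure states never do. Our construction for reaching $\cCc$ at a general point uses a spectator, and we have not determined when it can be dispensed with. At fixed overlap, we have optimized the real and imaginary parts separately. Their exact joint range for mixed states remains open, as does the treatment of unbounded observables.

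\appendix
\section{Calculation of the departures from normality and of the bounds on $m_{jk}$}\label{app:henrici}
For $\hat\rho\ge0$, the matrix $\hat O\hat\rho$ has the same characteristic polynomial as the Hermitian matrix $\hat\rho^{1/2}\hat O\hat\rho^{1/2}$. Its eigenvalues are thus real, and the sum of their squared moduli is $\Tr[(\hat O\hat\rho)^2]$. It follows that
\begin{equation}
d_f(\hat O\hat\rho)^2=\Tr[\hat O^2\hat\rho^2]-\Tr[\hat O\hat\rho\hat O\hat\rho]=\tfrac12\|[\hat O,\hat\rho]\|_F^2 .
\end{equation}
A matrix and its adjoint have the same departure, so Eq.~\eqref{eq:comm} follows.

Let $a_{jk}=\|\hat P_j\hat\rho_i\hat P_k\|_F$ and $b_{jk}=\|\hat P_j\hat\rho_f\hat P_k\|_F$. Since $p\,m_{jk}=\Tr[(\hat P_j\hat\rho_f\hat P_k)^\dagger\hat P_j\hat\rho_i\hat P_k]$, we have $p|m_{jk}|\le a_{jk}b_{jk}$. Different blocks are orthogonal for the Frobenius inner product, hence
\begin{equation}
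\sum_{j,k}a_{jk}^2=\|\hat\rho_i\|_F^2,\qquad
\sum_{j,k}a_{jk}^2(\lambda_j-\lambda_k)^2=\|[\hat O,\hat\rho_i]\|_F^2,
\end{equation}
and likewise for $b_{jk}$. Applying the Cauchy--Schwarz inequality to $\sum a_{jk}b_{jk}(\lambda_j-\lambda_k)^2$ and to $\sum a_{jk}b_{jk}$ gives Eq.~\eqref{eq:budget}.

\section{Derivation of the optimal bound for mixed states}\label{app:mixed}
\subsection{The inequality}
A finite convex function on the plane is the supremum of the affine functions below it \cite{rockafellar}, and $\cCc\le\cC$. It is therefore enough to show that $\ell(O_w)\le\cD$ for every real affine function $\ell\le\cC$. Let us write
\begin{equation}
\ell(z)=-2\re(\alpha+\beta z),\qquad X_j=\alpha+\beta\lambda_j,\qquad x_j=2\re X_j,
\end{equation}
with $\alpha$ real and $\beta$ complex. We have $x_j=-\ell(\lambda_j)\ge0$, because $\cC(\lambda_j)=0$.

We first consider neighboring indices, $k=j+1$, and put $Z=X_j+\bar X_k$ and $\delta=\lambda_k-\lambda_j$. For complex $c,c'$ with $c+c'\neq0$, we evaluate $\ell(z)\le|z-\lambda_j||z-\lambda_k|$ at $z=(c\lambda_j+c'\lambda_k)/(c+c')$. After multiplication by $|c+c'|^2$, this becomes
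\begin{equation}
x_j|c|^2+x_k|c'|^2+2\re(Zc\bar c')+\delta^2|cc'|\ge0 .
\end{equation}
By continuity, it holds for all $c,c'$. We choose the relative phase so that $Zc\bar c'=-|Zcc'|$, and take the infimum over the moduli subject to $|cc'|=1$. This gives the upper bound in
\begin{equation}
0\le|Z|-\sqrt{x_jx_k}\le\tfrac12\delta^2 .
\label{eq:neighbors}
\end{equation}
The lower bound holds because $|Z|\ge\re Z=(x_j+x_k)/2$.

Next, we choose complex numbers $v_1,\dots,v_n$ with $|v_j|^2=x_j$. Their phases are fixed one after the other so that $v_j\bar v_{j+1}$ is a nonnegative multiple of $X_j+\bar X_{j+1}$. (If this sum vanishes, then $v_j=v_{j+1}=0$.) For all $j,k$, define
\begin{equation}
R_{jk}=X_j+\bar X_k-v_j\bar v_k .
\end{equation}
Then $R_{jj}=0$ and $R_{kj}=\bar R_{jk}$, and Eq.~\eqref{eq:neighbors} states that $|R_{j,j+1}|\le(\lambda_{j+1}-\lambda_j)^2/2$.

To control the other entries, we use two identities that follow from $X_k+\bar X_k=|v_k|^2$:
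\begin{equation}
\re R_{jk}=\tfrac12|v_j-v_k|^2,\qquad
R_{jl}=R_{jk}+R_{kl}+(v_j-v_k)(\bar v_k-\bar v_l).
\end{equation}
The first gives $|v_j-v_k|\le\sqrt{2|R_{jk}|}$. Inserting this in the second yields $|R_{jl}|\le|R_{jk}|+|R_{kl}|+2\sqrt{|R_{jk}R_{kl}|}$, that is,
\begin{equation}
|R_{jl}|^{1/2}\le|R_{jk}|^{1/2}+|R_{kl}|^{1/2}.
\end{equation}
This is the known triangle inequality for the Kor\'anyi--Cygan metric on the Heisenberg group \cite{cygan}. Applying it along consecutive indices, whose gaps add up, we obtain
\begin{equation}
|R_{jk}|\le\tfrac12(\lambda_j-\lambda_k)^2\qquad\text{for all }j,k .
\end{equation}
Finally, Eqs.~\eqref{eq:sums}, \eqref{eq:pos} and \eqref{eq:budget} give, in this order,
\begin{equation}
\ell(O_w)=-\sum_{j,k}m_{jk}\big(v_j\bar v_k+R_{jk}\big)\le\sum_{j,k}|m_{jk}|\,|R_{jk}|\le\cD,
\end{equation}
which proves Eq.~\eqref{eq:mixed}.

\subsection{Optimality}
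Let $z=\sum_lt_lz_l$ as in Eq.~\eqref{eq:envelope}. For each $z_l$, take the optimal pure states \eqref{eq:optimal}, with projectors $\hat\Pi_i^{(l)}$ and $\hat\Pi_f^{(l)}$, overlap $p_l$ and common uncertainty $\Delta_l$. They satisfy $\Delta_l^2/p_l=\cC(z_l)$. We consider the observable $\hat O\otimes\hat I$ and
\begin{equation}
\hat\rho_a=\sum_{l=1}^3\sqrt{t_l/p_l}\;\hat\Pi_a^{(l)}\otimes\ket{e_l}\bra{e_l},\qquad a=i,f,
\end{equation}
where the $\ket{e_l}$ are orthonormal spectator states. The normalization affects neither $O_w$ nor $\cD$. For these operators, $p=\sum_lt_l=1$ and $O_w=\sum_lt_lz_l=z$. For both values of $a$, we have $\frac12\|[\hat O\otimes\hat I,\hat\rho_a]\|_F^2=\sum_lt_l\Delta_l^2/p_l$. Hence $\cD=\sum_lt_l\,\cC(z_l)$, whose infimum is $\cCc(z)$.

\section{Study of the real part at fixed overlap}\label{app:real}
We may assume $\re O_w=\lambda_n+\eta$ with $\eta>0$. For an arbitrary $t>0$, let
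\begin{equation}
\alpha=(1-s)t,\qquad b=\frac1{8(1+s)t^2},\qquad c=\frac{s^3t^2}{1+s},
\end{equation}
and define $v_j=(\lambda_n-\lambda_j+\alpha^2)^{1/2}$ and $Q_{jk}=(v_j-v_k)^2/2$. Equations~\eqref{eq:sums} and \eqref{eq:pos} give
\begin{equation}
\sum_{j,k}m_{jk}Q_{jk}=\alpha^2-\eta-\sum_{j,k}m_{jk}v_jv_k\le\alpha^2-\eta .
\label{eq:Q}
\end{equation}
Put $u=|v_j-v_k|$. Since $v_j,v_k\ge\alpha$, we have $|\lambda_j-\lambda_k|=u(v_j+v_k)\ge u(u+2\alpha)$. Expanding both sides verifies that
\begin{equation}
2c+b\,u^2(u+2\alpha)^2-\tfrac12u^2=b\,(u-2st)^2\,(u^2+4tu+4st^2)\ge0 .
\end{equation}
Thus $0\le Q_{jk}\le2c+b(\lambda_j-\lambda_k)^2$, and so $|c-Q_{jk}|\le c+b(\lambda_j-\lambda_k)^2$. Combining this with Eqs.~\eqref{eq:Q} and \eqref{eq:budget}, we find
\begin{equation}
\eta\le\alpha^2-c+\sum_{j,k}m_{jk}(c-Q_{jk})
\le\alpha^2-c+\frac c{s^2}+2b\cD
=(1-s)t^2+\frac{\cD}{4(1+s)t^2}.
\end{equation}
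The infimum over $t$ is $\sqrt{\cD(1-s)/(1+s)}$, which proves the first inequality of Eq.~\eqref{eq:overlap}.

\section{Study of the imaginary part at fixed overlap}\label{app:imag}
If $s=1$, the two density operators are proportional and $O_w$ is real. Otherwise, we write $s=\sin(\theta/2)$ with $0<\theta<\pi$. Set $a=(1+\cos\theta)^2/4$ and, for real $t$, $\zeta(t)=\cos\theta+it\sin\theta$. We first show that
\begin{equation}
|ae^{i\theta t}-\zeta(t)|\le W(t),\qquad W(t)=s^4+\tfrac12t^2\sin^2\theta .
\label{eq:W}
\end{equation}
The function $y(x)=e^{itx}$ solves $y''+y=(1-t^2)e^{itx}$, with $y(0)=1$ and $y'(0)=it$. Variation of constants gives
\begin{equation}
e^{i\theta t}-\zeta(t)=(1-t^2)\int_0^\theta\sin(\theta-x)\,e^{itx}\,dx .
\end{equation}
The sine is nonnegative on this interval, so $|e^{i\theta t}-\zeta|\le|1-t^2|(1-\cos\theta)$. Since $|\zeta|^2-1=(t^2-1)\sin^2\theta$, this is equivalent to $a|e^{i\theta t}-\zeta|^2\le(|\zeta|^2-1)^2/4$. Using $s^4=(1-\cos\theta)^2/4$, we also have $W=(|\zeta|^2+1)/2-a$. Hence
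\begin{equation}
W^2-|ae^{i\theta t}-\zeta|^2=\tfrac14(|\zeta|^2-1)^2-a\,|e^{i\theta t}-\zeta|^2\ge0,
\end{equation}
which proves Eq.~\eqref{eq:W}.

For real $\kappa$, let $t_{jk}=\kappa(\lambda_j-\lambda_k)/\sin\theta$. Equation~\eqref{eq:pos} gives $\sum m_{jk}e^{i\theta t_{jk}}\ge0$, and Eq.~\eqref{eq:sums} gives $\sum m_{jk}\zeta(t_{jk})=\cos\theta-2\kappa\im O_w$. By Eqs.~\eqref{eq:W} and \eqref{eq:budget},
\begin{equation}
2\kappa\im O_w-\cos\theta\le\sum_{j,k}m_{jk}\big[ae^{i\theta t_{jk}}-\zeta(t_{jk})\big]\le s^2+\kappa^2\cD .
\end{equation}
As $\cos\theta=1-2s^2$, the polynomial $\cD\kappa^2-2\kappa\im O_w+1-s^2$ is nonnegative for every real $\kappa$. This implies $(\im O_w)^2\le(1-s^2)\cD$, the second inequality of Eq.~\eqref{eq:overlap}.

\begin{thebibliography}{99}
\bibitem{aav} Y. Aharonov, D. Z. Albert, and L. Vaidman, Phys. Rev. Lett. \textbf{60}, 1351 (1988).
\bibitem{hosten} O. Hosten and P. Kwiat, Science \textbf{319}, 787 (2008).
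\bibitem{dixon} P. B. Dixon, D. J. Starling, A. N. Jordan, and J. C. Howell, Phys. Rev. Lett. \textbf{102}, 173601 (2009).
\bibitem{mcgowan} J. McGowan IV, N. Mantella, N. Baker, and A. M. Steinberg, \emph{Measuring the spin of a spin-1/2 and getting a result of 7}, arXiv:2609.37822 (2026).
\bibitem{pusey} M. F. Pusey, Phys. Rev. Lett. \textbf{113}, 200401 (2014).
\bibitem{kunjwal} R. Kunjwal, M. Lostaglio, and M. F. Pusey, Phys. Rev. A \textbf{100}, 042116 (2019).
\bibitem{trefethen} L. N. Trefethen and M. Embree, \emph{Spectra and Pseudospectra} (Princeton University Press, 2005).
\bibitem{source} L. Ballesteros Ferraz, R. Muolo, Y. Caudano, and T. Carletti, \emph{Revisiting weak values through non-normality}, arXiv:2306.01392 (2023).
\bibitem{henrici} P. Henrici, Numer. Math. \textbf{4}, 24 (1962).
\bibitem{av} Y. Aharonov and L. Vaidman, Phys. Rev. A \textbf{41}, 11 (1990).
\bibitem{patiwu} A. K. Pati and J. Wu, \emph{Conditions for anomalous weak value}, arXiv:1410.5221 (2014).
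\bibitem{hosoya} A. Hosoya and Y. Shikano, \emph{Strange weak values}, arXiv:1006.1615 (2010).
\bibitem{wagner} R. Wagner and E. F. Galv\~ao, \emph{A simple proof that anomalous weak values require coherence}, arXiv:2303.08700 (2023).
\bibitem{hofmann} H. F. Hofmann, Phys. Rev. A \textbf{83}, 022106 (2011).
\bibitem{budiyono1} A. Budiyono, M. K. Agusta, B. E. B. Nurhandoko, and H. K. Dipojono, \emph{Quantum coherence as asymmetry from complex weak values}, arXiv:2309.09157 (2023).
\bibitem{budiyono2} A. Budiyono, \emph{Operational interpretation and estimation of quantum trace-norm asymmetry based on weak value measurement and some bounds}, arXiv:2309.09159 (2023).
\bibitem{xie} Q. Xie, L. Xu, and L. Zhang, \emph{Experimental observation of anomalous complementary weak values from correlated pairwise two-state vectors}, arXiv:2607.11284 (2026).
\bibitem{chakrabarty} S. Chakrabarty, \emph{Quantifying Margenau--Hill nonclassicality}, arXiv:2609.07869 (2026).
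\bibitem{wiseman} H. M. Wiseman, Phys. Rev. A \textbf{65}, 032111 (2002).
\bibitem{wumolmer} S. Wu and K. M{\o}lmer, \emph{Weak measurements with a qubit meter}, arXiv:0909.0841 (2009).
\bibitem{girolami} D. Girolami, Phys. Rev. Lett. \textbf{113}, 170401 (2014).
\bibitem{gellmann} M. Gell-Mann and J. B. Hartle, Phys. Rev. D \textbf{47}, 3345 (1993).
\bibitem{brauer} A. Brauer, Duke Math. J. \textbf{14}, 21 (1947).
\bibitem{kato} T. Kato, J. Phys. Soc. Jpn. \textbf{4}, 334 (1949).
\bibitem{rockafellar} R. T. Rockafellar, \emph{Convex Analysis} (Princeton University Press, 1970), Secs.~12 and 17.
\bibitem{cygan} J. Cygan, Proc. Amer. Math. Soc. \textbf{83}, 69 (1981).
\end{thebibliography}

\end{document}
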